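\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\jump}{jump}
\newcommand{\lefs}{\leq_{FS}}

\title{A Short Proof that Co-Lex Orders\\ Can Be Encoded in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Co-lex orders, introduced by Cotumaccio and Prezza [SODA '21], carry Burrows-Wheeler indexing over from strings to nondeterministic finite automata (NFAs). Becker et al.\ [CPM '25] proved that the maximum co-lex order of a forward-stable NFA with $n$ states can be stored in $O(n)$ words so that two states can be compared in $O(n)$ time. Their proof fixes a linear extension of the order, constructs extremal infinite walks with a dedicated graph algorithm, and analyzes conflicts along these walks. In this paper, we give a short, self-contained proof that needs none of these three steps. We associate two sequences of sets with every state and record only the positions at which these sets have a greatest or a least element. Together with the infimum and supremum strings, these checkpoints determine the order, and two pointers per state suffice to enumerate them.
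\end{abstract}

\section{Introduction}

Indices based on the \emph{Burrows-Wheeler transform}~\cite{bwt} locate patterns in a string by keeping its positions in sorted order. Gagie et al.~\cite{wheeler} applied this principle to \emph{Wheeler NFAs}, whose states can be totally sorted according to the strings reaching them. Cotumaccio et al.~\cite{soda,jacm} then covered all NFAs by allowing partial orders, called \emph{co-lex orders}. Orders of smaller width give better indices, but minimizing the width is NP-hard~\cite{hardness}. The \emph{coarsest forward-stable co-lex (CFS) order} of Becker et al.~\cite{cfs} avoids this obstacle. One first passes to a quotient of the automaton that is \emph{forward-stable}. This quotient has a maximum co-lex order $\lefs$, which can be computed in time quadratic in the number of transitions.

For an NFA with $n$ states, both the order and the transition relation may consist of $\Theta(n^2)$ pairs, so it is natural to ask for a smaller representation. For deterministic automata, Kim et al.~\cite{kim} obtained one by describing each state through two strings, its \emph{infimum} and its \emph{supremum}. Their description led to a near-linear time sorting algorithm~\cite{sorting}. For NFAs, these two strings no longer determine the order. Becker, Cotumaccio, Kim, Prezza, and Tosoni~\cite{source} therefore studied the following problem.

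\begin{problem}\label{prob}
Represent the maximum co-lex order $\lefs$ of a forward-stable NFA by a data structure that, on input two states $u$ and $v$, reports whether $u \lefs v$.
\end{problem}

\subparagraph{Contribution and Main Techniques.}
We give a new proof of their main theorem. As in their work, the unit of space is a RAM word of $\Theta(\log n)$ bits.

\begin{theorem}[Becker et al.~\cite{source}]\label{thm}
For every forward-stable NFA with $n$ states, Problem~\ref{prob} has a solution with $O(n)$ space and $O(n)$ query time.
\end{theorem}

The proof in~\cite{source} is the only earlier one we are aware of. It follows a walk spelling the supremum of $u$ and a walk spelling the infimum of $v$, and identifies the hard case as the one in which the two walks meet. To settle this case, the walks are required to be \emph{right-maximal} and \emph{left-minimal} with respect to a linear extension of $\lefs$, and are annotated with \emph{conflicts}. That such walks exist and fit in linear space is a separate theorem, proved by interleaving a depth-first search with shortest and longest path computations.

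We keep the two strings and the idea of looking for a meeting point, but we do not have to choose the walks with any care. The argument has three steps. (i)~We follow all walks spelling a prefix of the supremum of $u$ at once, which gives a set of states, a \emph{layer}, at every depth (Section~\ref{sec:layers}). If a layer has a greatest element, then this element and its depth form a \emph{sup checkpoint} of $u$. \emph{Inf checkpoints} are symmetric. (ii)~We show that, if the supremum of $u$ exceeds the infimum of $v$, then $u \lefs v$ holds exactly when a sup checkpoint of $u$ coincides with an inf checkpoint of $v$ before the two strings diverge (Lemma~\ref{lem:main}). (iii)~We show that, after a checkpoint at a state $w$, the checkpoints of $u$ are those of $w$ (Lemma~\ref{lem:restart}). Hence each state only needs to store its first checkpoint of positive depth of each kind.

Figure~\ref{fig:query} shows the resulting query, and Section~\ref{sec:ds} describes the data structure. Besides the two lemmas above, we use two known facts, Lemmas~\ref{lem:max} and~\ref{lem:lcp}, and we include their short proofs.

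\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={align=center,font=\small}]
\node (a) at (0,0) {$\sup I_u \le \inf I_v$};
\node (b) at (5,0) {common checkpoint\\ of depth at most $\ell$};
\node (c) at (9.8,0) {$\neg(u \lefs v)$};
\node (d) at (0,-1.7) {$u \lefs v$\\(a)};
\node (e) at (5,-1.7) {$u \lefs v$\\(b)};
\draw[->] (a) -- node[above] {no} (b);
\draw[->] (b) -- node[above] {no} (c);
\draw[->] (a) -- node[left] {yes} (d);
\draw[->] (b) -- node[left] {yes} (e);
\end{tikzpicture}
\caption{The two tests of Lemma~\ref{lem:main}. Here $\ell$ is the length of the longest common prefix of the supremum $\sup I_u$ and the infimum $\inf I_v$.}
\label{fig:query}
\end{figure}

\section{Preliminaries}

\subparagraph{Strings and NFAs.}
Let $\Sigma$ be a finite, totally ordered alphabet. Infinite strings $\alpha=\alpha_0\alpha_1\cdots$ are indexed from $0$ and compared lexicographically. We write $\lcp(\alpha,\beta)$ for the length of the longest common prefix of $\alpha$ and $\beta$, which is $\infty$ if $\alpha=\beta$.

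Let $\mathcal A=(Q,\delta,\Sigma,s)$ be an NFA with $n$ states, transition function $\delta$, and initial state $s$. We adopt the conventions of~\cite{source}: all states are reachable from $s$, the only transition entering $s$ is a loop with a special label $\#$, every character labels some transition, and all transitions entering a state $u$ have the same label $\lambda(u)$. We call $\lambda(u)$ the \emph{label} of $u$, and we let $P(u)$ be the set of \emph{predecessors} of $u$, i.e., of states with a transition to $u$. Thus $|\Sigma|\le n$, and $P(u)\neq\emptyset$ for every $u$.

For $T\subseteq Q$, let $\delta_a(T)$ be the set of states entered from $T$ by a transition labeled $a$. A partition of $Q$ is \emph{forward-stable} if, for all parts $S,T$ and all $a\in\Sigma$, the part $S$ is contained in $\delta_a(T)$ or disjoint from it. The NFA is \emph{forward-stable} if the partition into singletons is its coarsest, and hence its only, forward-stable partition. From now on, $\mathcal A$ is forward-stable.

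\subparagraph{Infimum and supremum strings.}
A \emph{walk to $u$} is a finite or infinite sequence of states $u_0,u_1,\ldots$ with $u_0=u$ and $u_{i+1}\in P(u_i)$. It \emph{spells} the string $\lambda(u_0)\lambda(u_1)\cdots$. Every finite walk extends to an infinite one. Let $I_u$ be the set of strings spelled by infinite walks to $u$.

\begin{definition}[Infimum and supremum strings~\cite{conte,kim}]
We write $\inf I_u$ for the smallest and $\sup I_u$ for the largest string in $I_u$.
\end{definition}

Both strings exist. Indeed, repeatedly choosing the smallest (largest) possible next character gives a string all of whose prefixes are spelled by walks to $u$, and this string is in $I_u$ by K\H{o}nig's lemma.

\subparagraph{Co-lex orders.}
It is convenient to state the axioms for arbitrary reflexive relations.

\begin{definition}[Co-lex relations and orders~\cite{relations,soda}]
A \emph{co-lex relation} is a reflexive relation $R$ on $Q$ such that every $(u,v)\in R$ with $u\ne v$ satisfies:
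\begin{enumerate}
\item $\lambda(u)\le\lambda(v)$.
\item If $\lambda(u)=\lambda(v)$, then $P(u)\times P(v)\subseteq R$.
\end{enumerate}
A \emph{co-lex order} is a co-lex relation that is a partial order. The \emph{maximum co-lex order} $\lefs$ is the co-lex order containing all others.
\end{definition}

The next lemma, due to Cotumaccio~\cite{relations} and Becker et al.~\cite{cfs}, is the reason why $\lefs$ exists.

\begin{lemma}\label{lem:max}
The order $\lefs$ exists and contains every co-lex relation. In particular, $\lambda(u)<\lambda(v)$ implies $u\lefs v$.
\end{lemma}

\begin{proof}
The union $R$ of all co-lex relations is a co-lex relation. We show that it is a partial order.

For transitivity, it suffices to check that $R\circ R\supseteq R$ is a co-lex relation. Let $u\,R\,z\,R\,v$ with $u\neq v$. If $z\in\{u,v\}$, the axioms are inherited from $R$. Otherwise $\lambda(u)\le\lambda(z)\le\lambda(v)$. If moreover $\lambda(u)=\lambda(v)$, then any $z'\in P(z)$ satisfies $u'\,R\,z'\,R\,v'$ for all $u'\in P(u)$ and $v'\in P(v)$.

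For antisymmetry, consider the classes of the equivalence relation $R\cap R^{-1}$. By the axioms, two distinct states of one class have the same label, and all their predecessors lie in a single class. So the classes form a forward-stable partition and must be singletons.

Finally, if $\lambda(u)<\lambda(v)$, then adding $(u,v)$ to the identity gives a co-lex relation.
\end{proof}

For $X,Y\subseteq Q$, we write $X\lefs Y$ if $x\lefs y$ for all $x\in X$ and $y\in Y$. A state $w\in X$ is the \emph{greatest} element of $X$ if $X\lefs\{w\}$, and the \emph{least} element if $\{w\}\lefs X$. Such elements are unique when they exist. Reversing the order of $\Sigma$ reverses $\lefs$ and exchanges infima with suprema, so we prove symmetric statements only for suprema.

\section{Infimum and Supremum Layers}\label{sec:layers}

In this section, we first recall how infima and suprema are stored and compared, and then define layers. The strings in $I_u$ are exactly the strings $\lambda(u)\gamma$ with $\gamma\in I_{u'}$ for some $u'\in P(u)$. Hence every state $u$ has predecessors $p^{\inf}(u)$ and $p^{\sup}(u)$ such that
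\begin{equation}\label{eq:shift}
\inf I_u=\lambda(u)\,\inf I_{p^{\inf}(u)}
\qquad\text{and}\qquad
\sup I_u=\lambda(u)\,\sup I_{p^{\sup}(u)}.
\end{equation}
We break ties arbitrarily. The following bound is also used in~\cite{source}, and related bounds appear in~\cite{lcp,conte}. We prove it by Moore's classical counting argument~\cite{moore}.

\begin{lemma}\label{lem:lcp}
If $\sup I_u\ne\inf I_v$, then $\ell:=\lcp(\sup I_u,\inf I_v)\le 2n-2$.
\end{lemma}

\begin{proof}
Let $C$ be the set of the at most $2n$ infima and suprema, and let $c_k$ be the number of distinct length-$k$ prefixes of strings in $C$. For $0\le k\le\ell$, delete the first $\ell-k$ characters of $\sup I_u$ and of $\inf I_v$. By~\eqref{eq:shift}, this gives two strings in $C$. Their longest common prefix has length exactly $k$, so $c_k<c_{k+1}$. Thus $1=c_0<c_1<\dots<c_{\ell+1}\le 2n$.
\end{proof}

\begin{definition}[Layers]
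Let $u$ be a state, $\alpha=\sup I_u$, and $i\ge0$. The \emph{supremum layer} $X_i(u)$ consists of the states $u_i$ of all walks $u_0,\ldots,u_i$ to $u$ such that $\lambda(u_j)=\alpha_j$ for every $j<i$. The \emph{infimum layer} $Y_i(u)$ is defined in the same way from $\inf I_u$.
\end{definition}

The label of the last state $u_i$ is not restricted, and $X_0(u)=Y_0(u)=\{u\}$. The layers are the sets visited by the subset construction on the reversed automaton. They serve only to define and analyze the data structure and are never stored.

\begin{observation}\label{obs:layers}
Let $\alpha=\sup I_u$ and $\beta=\inf I_v$. For every $i\ge 0$:
\begin{itemize}
\item The largest label in $X_i(u)$ is $\alpha_i$, and $X_{i+1}(u)$ is the set of predecessors of the states of $X_i(u)$ with this label.
\item The smallest label in $Y_i(v)$ is $\beta_i$, and $Y_{i+1}(v)$ is the set of predecessors of the states of $Y_i(v)$ with this label.
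\end{itemize}
\end{observation}

\begin{proof}
A walk spelling $\alpha$ contributes a state with label $\alpha_i$ to $X_i(u)$. If a state of $X_i(u)$ had a larger label, extending its walk would give a string in $I_u$ larger than $\alpha$. The description of $X_{i+1}(u)$ restates the definition.
\end{proof}

\section{Inf and Sup Checkpoints}\label{sec:checkpoints}

We now single out the information about layers that a query needs.

\begin{definition}[Checkpoints]
A pair $(i,w)$ is a \emph{sup checkpoint} of $u$ if $w$ is the greatest element of $X_i(u)$. It is an \emph{inf checkpoint} of $u$ if $w$ is the least element of $Y_i(u)$. We call $i$ its \emph{depth}.
\end{definition}

A state $u$ has at most one checkpoint of each kind at each depth, and $(0,u)$ is a checkpoint of both kinds. Our first lemma characterizes the order.

\begin{lemma}\label{lem:main}
Let $u,v$ be states, $\alpha=\sup I_u$, $\beta=\inf I_v$, and $\ell=\lcp(\alpha,\beta)$. Then $u\lefs v$ if and only if
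\begin{itemize}
\item[(a)] $\alpha\le\beta$, or
\item[(b)] some pair $(i,w)$ with $i\le\ell$ is both a sup checkpoint of $u$ and an inf checkpoint of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $X_i=X_i(u)$ and $Y_i=Y_i(v)$, and use Observation~\ref{obs:layers} throughout.

$(\Rightarrow)$ Suppose that $u\lefs v$ and that (a) fails, so $\ell$ is finite and $\alpha_\ell>\beta_\ell$. Then $X_0\lefs Y_0$ holds, whereas $X_\ell\lefs Y_\ell$ fails by Axiom~1. Choose $i<\ell$ such that $X_i\lefs Y_i$ holds and $X_{i+1}\lefs Y_{i+1}$ fails. Take $x'\in X_{i+1}$ and $y'\in Y_{i+1}$ with $\neg(x'\lefs y')$. They are predecessors of states $x\in X_i$ and $y\in Y_i$, respectively, with $\lambda(x)=\alpha_i=\beta_i=\lambda(y)$. Since $x\lefs y$, Axiom~2 forces $x=y$. This state lies in both $X_i$ and $Y_i$. As $X_i\lefs Y_i$, it is the greatest element of $X_i$ and the least element of $Y_i$, which gives (b).

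$(\Leftarrow)$ Let $k=\ell$ if (a) holds, and otherwise let $k=i$ with $(i,w)$ as in (b). If $k$ is finite, then $X_k\lefs Y_k$. In case (a), this follows from $\alpha_k<\beta_k$ and Lemma~\ref{lem:max}. In case (b), it follows from $X_k\lefs\{w\}\lefs Y_k$. Therefore, whether or not $k$ is finite, the relation
\[
R\;:=\;{\lefs}\;\cup\bigcup_{0\le j<k}X_j\times Y_j
\]
contains $X_j\times Y_j$ for every integer $j$ with $0\le j\le k$. In particular, $(u,v)\in R$. By Lemma~\ref{lem:max}, it remains to show that $R$ is a co-lex relation. The pairs of $\lefs$ satisfy both axioms. If $(x,y)\in X_j\times Y_j$ with $j<k$, then $\lambda(x)\le\alpha_j=\beta_j\le\lambda(y)$. If equality holds throughout, then $P(x)\times P(y)\subseteq X_{j+1}\times Y_{j+1}\subseteq R$.
\end{proof}

Our second lemma shows that the checkpoints of a state can be enumerated by following pointers.

\begin{lemma}\label{lem:restart}
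Let $(i,w)$ be a sup (inf) checkpoint of $u$, let $j\ge0$, and let $z$ be a state. Then $(i+j,z)$ is a sup (inf) checkpoint of $u$ if and only if $(j,z)$ is a sup (inf) checkpoint of $w$.
\end{lemma}

\begin{proof}
Call $S$ \emph{cofinal} in $T$ if $S\subseteq T$ and every $x\in T$ satisfies $x\lefs y$ for some $y\in S$. In this case, since $\lefs$ is a partial order, a state is the greatest element of $S$ if and only if it is the greatest element of $T$. So it suffices to show that $S_j:=X_j(w)$ is cofinal in $T_j:=X_{i+j}(u)$ for every $j$. For $j=0$, this is the hypothesis on $(i,w)$.

Assume that $S_j$ is cofinal in $T_j$. By Axiom~1, the two sets have the same largest label $a$. By Observation~\ref{obs:layers}, the sets $S_{j+1}$ and $T_{j+1}$ consist of the predecessors of the states labeled $a$ in $S_j$ and $T_j$, respectively. Thus $S_{j+1}\subseteq T_{j+1}$. Now let $x'\in T_{j+1}$, say $x'\in P(x)$ with $x\in T_j$ and $\lambda(x)=a$. Choose $y\in S_j$ with $x\lefs y$. Then $\lambda(y)=a$ by Axiom~1, so $P(y)\subseteq S_{j+1}$. If $x=y$, then $x'$ itself lies in $S_{j+1}$. Otherwise, Axiom~2 gives $x'\lefs y'$ for any $y'$ in the non-empty set $P(y)$.
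\end{proof}

\section{Data Structure}\label{sec:ds}

Let $\jump^{\sup}(u)$ be the sup checkpoint of $u$ of smallest depth in $\{1,\ldots,2n\}$, or null if there is none. Define $\jump^{\inf}(u)$ in the same way from the inf checkpoints. The data structure is as follows, and Figure~\ref{fig:example} gives an example.

\begin{description}
\item[Store.] For every state $u$, keep (i)~the rank of $\lambda(u)$ in $\Sigma$, (ii)~the states $p^{\inf}(u)$ and $p^{\sup}(u)$, and (iii)~the entries $\jump^{\inf}(u)$ and $\jump^{\sup}(u)$.

\item[Query.] On input $u$ and $v$:
\begin{enumerate}
\item Read the first $2n$ characters of $\sup I_u$ and $\inf I_v$ by iterating $p^{\sup}$ from $u$ and $p^{\inf}$ from $v$. Answer \emph{yes} if there is no mismatch, or if $\sup I_u$ has the smaller character at the first mismatch. Otherwise, let $\ell<2n$ be the position of the first mismatch.
\item Build a list starting with $(0,u)$. While its last entry $(i,w)$ has a non-null $\jump^{\sup}(w)=(j,z)$ with $i+j\le\ell$, append $(i+j,z)$. Build a second list in the same way from $(0,v)$ using $\jump^{\inf}$.
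\item Merge the two lists by depth. Answer \emph{yes} if they have a common entry, and \emph{no} otherwise.
\end{enumerate}
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm}]
We store seven integers of $O(\log n)$ bits per state, hence $O(n)$ words.

By~\eqref{eq:shift} and Lemma~\ref{lem:lcp}, Step~1 answers \emph{yes} exactly when condition~(a) of Lemma~\ref{lem:main} holds, and otherwise finds $\ell=\lcp(\sup I_u,\inf I_v)$. By Lemma~\ref{lem:restart} and since $\ell<2n$, each iteration of Step~2 moves from a checkpoint to the next one, and a list ends only when no further checkpoint has depth at most $\ell$. The lists therefore consist of all sup checkpoints of $u$ and all inf checkpoints of $v$ of depth at most $\ell$. So Step~3 tests condition~(b), and the answer is correct by Lemma~\ref{lem:main}.

Step~1 follows $O(n)$ pointers. Depths strictly increase along each list, so each has at most $\ell+1\le 2n$ entries. Hence Steps~2 and~3 also take $O(n)$ time.
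\end{proof}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|ccl|cc|cc|}
\hline
$u$ & $\lambda(u)$ & $P(u)$ & $\inf I_u$ & $\sup I_u$ & $\jump^{\inf}(u)$ & $\jump^{\sup}(u)$\\
\hline
$q_1$ & $\#$ & $q_1$ & $\#^\omega$ & $\#^\omega$ & $(1,q_1)$ & $(1,q_1)$\\
$q_2$ & $a$ & $q_1$ & $a\#^\omega$ & $a\#^\omega$ & $(1,q_1)$ & $(1,q_1)$\\
$q_3$ & $b$ & $q_1$ & $b\#^\omega$ & $b\#^\omega$ & $(1,q_1)$ & $(1,q_1)$\\
$q_4$ & $c$ & $q_1,q_3$ & $c\#^\omega$ & $cb\#^\omega$ & $(1,q_1)$ & $(1,q_3)$\\
$q_5$ & $c$ & $q_1,q_2,q_3$ & $c\#^\omega$ & $cb\#^\omega$ & $(1,q_1)$ & $(1,q_3)$\\
$q_6$ & $d$ & $q_2,q_4$ & $da\#^\omega$ & $dcb\#^\omega$ & $(1,q_2)$ & $(1,q_4)$\\
$q_7$ & $d$ & $q_4$ & $dc\#^\omega$ & $dcb\#^\omega$ & $(1,q_4)$ & $(1,q_4)$\\
$q_8$ & $d$ & $q_4,q_5$ & $dc\#^\omega$ & $dcb\#^\omega$ & $(2,q_1)$ & $(2,q_3)$\\
\hline
\end{tabular}
\caption{A forward-stable NFA with initial state $q_1$ and $\#<a<b<c<d$, where $\#^\omega=\#\#\cdots$. The states $q_7$ and $q_8$ have the same infimum and supremum, but they compare differently with $q_6$. Both queries have $\ell=2$, and the sup list of $q_6$ is $(0,q_6),(1,q_4),(2,q_3)$. (i)~The inf list of $q_7$ is $(0,q_7),(1,q_4),(2,q_1)$. The common entry $(1,q_4)$ shows that $q_6\lefs q_7$. (ii)~The inf list of $q_8$ is $(0,q_8),(2,q_1)$. It skips depth $1$ because $q_4$ and $q_5$ are incomparable. There is no common entry, so $\neg(q_6\lefs q_8)$.}
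\label{fig:example}
\end{figure}

\end{document}
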